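# Coulomb branches of quaternionic representations from the operator $J\,d/dt$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Teleman's existence theorem for the homological and K-theoretic Coulomb branches of a quaternionic representation. A loop determines a pair of Lagrangian subspaces. The coefficient system is the desuspension by the positive eigenspace of $J\,d/dt$ with these boundary conditions. Convolution exists because a positive potential raises eigenvalues, and the orientation problem reduces to a single 2-sphere.

## 1. Introduction

Let $G$ be a compact connected Lie group with Weyl group $W$, and let $E$ be a quaternionic representation. Let $LG$ be the group of Laurent polynomial loops, $\mathrm{Gr}=LG/G=\Omega G$ the affine Grassmannian, and $\mathbb T$ the double cover of the circle of loop rotations.

**Known results.** For $E=0$ the Coulomb branch is the Toda group scheme of Bezrukavnikov, Finkelberg and Mirković [BFM]. For $E=V\oplus V^\vee$ it was constructed by Braverman, Finkelberg and Nakajima [BFN]; Webster [We] describes this case by blow-ups. For general $E$, Braverman, Dhillon, Finkelberg, Raskin and Travkin [BDFRT] treat homology with complex coefficients, using a categorical Weil representation. Shen, Su and Xiong [SSX] give explicit quantizations for a special class. Teleman [T] treats integral homology and K-theory. As far as I know, his is the only previous proof of the theorem below.

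**Statement.** Let $R$ be either equivariant homology with coefficients in a subring $k\subset\mathbb C$, or equivariant complex K-homology. Put $B=R^G_*(\mathrm{pt})$. Call $(G,R)$ *good* if $H^*(BG;k)$ is even (for instance if $\mathbb Q\subset k$), respectively if $\pi_1G$ is torsion-free.

As in [T], assume that the obstruction vanishes, and fix a cancellation of it. For homology this means that $w_4(E)$ is the square of an integral class mod 2. For K-theory it also includes Teleman's secondary obstruction. We recall the precise form in §4.

**Theorem.** *There is a $G\times\mathbb T$-equivariant coefficient system $F_E$ on $\mathrm{Gr}$, constructible for the Bruhat stratification and $G$-equivariantly $E_2$-multiplicative, with the following properties. Put $A_E=R^G_*(\mathrm{Gr};F_E)$.*

- *(0) Locally, and up to a twist, $F_E$ is the Thom space of a real linear space whose complexification is an extension of a vector bundle by the (truncated) BFN linear space $E[[z]]\cap\gamma E[[z]]$.*
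- *(i) $A_E$ is a $\mathbb Z$-graded commutative $B$-algebra.*
- *(ii) In the good case, $A_E$ is even and free over $B$.*
- *(iii) $A_E$ has a Poisson bracket of degree 2. It is the leading term of an associative deformation $A_E^\hbar=R_*^{G\times\mathbb T}(\mathrm{Gr};F_E)$. For homology outside the good case, $\mathbb T$ is replaced here by its $|W|$-fold cover.*
- *(iv) In the good case, the Toda group scheme $\operatorname{Spec}A_0$ acts on $\operatorname{Spec}A_E$, compatibly with the brackets and the deformations.*
- *(v) For compatible cancellations, $F_E\otimes F_{E'}\cong F_{E\oplus E'}$, compatibly with all this structure.*

This is [T, Theorem 1]; its orbifold variant for $\pi_1G$ with torsion is in §5.5. Part (0) is the property by which [T, §4] defines the systems. As in Teleman's statement, the $E_3$ structure of a ring means its Poisson bracket; I do not construct an $E_3$ structure on chains. In [T, §3.1] the deformations and group schemes are taken over $\mathbb C$. The extra cover in (iii), which multiplies the bracket by $|W|$, is needed only to include torsion classes. Theorems 2 and 3 of [T], which compute the rings, are not treated here.

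**What is new.** The theorem is Teleman's, as is the idea of orienting a real half of the BFN space. The proof is new. In [T] the half is found by lifting an index bundle through Wood's fibration $KO\to KU\to\Sigma^2KO$. The lifts exist locally by obstruction theory and are not canonical. They must be reconciled with each other and with the wrong-way maps of [BFN]. In the proof below:

- the half is an explicit eigenspace, and is strictly additive;
- convolution comes from one integration by parts, with no wrong-way maps;
- the orientation problem is solved on $S^2$, and its higher coherences are automatic;
- evenness follows from the Koszul sign rule.

We do not use Wood's theorem, the index bundle, or any result of [T] or [BFN]. The operator $J\,d/dt$ is familiar from Floer theory, and the gluing of spectral windows follows [CJS, D]. The reduction to the symplectic group is Drinfeld's idea; see [BDFRT].

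## 2. Coefficient systems

### 2.1 Standard facts

Let $\Gamma$ be a compact Lie group. Our $\Gamma$-spaces are subanalytic subsets of compact analytic manifolds. For infinite-dimensional spaces such as $\mathrm{Gr}$, homology means the colimit over compact subspaces of this kind.

Let $\mathbf w=\tau_{\le2}ko$, with homotopy groups $\mathbb Z,\mathbb Z/2,\mathbb Z/2$. For homology, let $\mathscr W=\tau_{\le1}ko$. For K-theory, let $\mathscr W$ be the cofibre of $bspin^c\to ko$. This is the pushout of $\mathbf w$ along the Bockstein $\Sigma^2H\mathbb Z/2\to\Sigma^3H\mathbb Z$. In both cases $\mathbf w\to\mathscr W$ is a map of $ko$-modules.

A *$\mathscr W$-cocycle of degree $n$* on a $\Gamma$-space $Y$ is a map $Y_{h\Gamma}\to\Omega^\infty\Sigma^n\mathscr W$, and similarly for other spectra. Isomorphisms of cocycles are homotopies. A *twist* is a $\mathscr W$-cocycle of degree 0.

We use twisted equivariant homology in its standard form [AS, FHT, J, MS]:

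> A twist determines an invertible parametrized $R$-module over $Y$. This assignment is natural in $(\Gamma,Y)$ and symmetric monoidal. It sends the class $[V]$ of a real $\Gamma$-vector bundle to fibrewise suspension by $V$, compatibly with direct sums.

Concretely, a twist is an integer $\dim\tau$ together with a sign local system (for homology) or a bundle of graded elementary $C^*$-algebras (for K-theory). The last assertion is the Thom isomorphism, with the orientation system or the Clifford algebra of $V$.

### 2.2 Systems and morphisms

A *linear space* is a closed invariant subset $\Lambda$ of a real vector bundle that meets each fibre in a subspace. As in [T], a *coefficient system* $F$ consists of pairs $(\Lambda,\tau)$ of a linear space and a twist on the members of an invariant open cover. They are coherently identified on overlaps by moves
$$(\Lambda,\tau)\sim(\Lambda\oplus V,\ \tau-[V]).$$

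By the Thom isomorphism, a move does not change the $\tau$-twisted Borel–Moore chains of $\Lambda$. These chains therefore glue to a sheaf of $\Gamma$-spectra on $Y/\Gamma$, whose global sections define $R^\Gamma_*(Y;F)$. Systems can be pulled back and tensored. Homology has proper pushforwards, external products, and long exact sequences for closed invariant subsets.

The *degree* of $F$ at $y$ is $\dim\Lambda_y+\dim\tau_y$. It is upper semicontinuous. Where it is constant, $\Lambda$ is a vector bundle, so $F$ is just a twist.

**Lemma 1.** *Let $F$ be a system on $Y\times(0,1]$ whose degree at $(y,s)$ is nonincreasing in $s$. Then $R^\Gamma_*(Y\times(0,1];F)=0$.*

*Proof.* By semicontinuity, the level sets of the degree on $\{y\}\times(0,1]$ are intervals $(s',s'']$. Stratify $Y$ invariantly so that, over each stratum $Y'$, the same degrees occur and the end points vary continuously. This cuts $Y\times(0,1]$ into finitely many pieces homeomorphic to $Y'\times(0,1]$. On each piece $F$ is a twist, necessarily pulled back from $Y'$. Since $(0,1]$ has no Borel–Moore homology, neither do the pieces. Conclude by the long exact sequences. ∎

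We call a system on $Y\times[0,1]$ with nonincreasing degree a *morphism* from its restriction $F_1$ to its restriction $F_0$. By Lemma 1 it induces
$$R^\Gamma_*(Y;F_1)\longrightarrow R_*^\Gamma(Y\times[0,1];F)\xleftarrow{\ \cong\ }R^\Gamma_*(Y;F_0),$$
and likewise over every open subset of $Y$. If the degree is independent of $s$, both arrows are isomorphisms and we speak of an *equivalence*. A system on $Y\times[0,1]^2$ with degree nonincreasing in each variable identifies the two composites around the square.

### 2.3 The system of a family of operators

Let $D$ be an equivariant family over $Y$ of real self-adjoint operators with compact resolvent, pulled back from a real-analytic family. Write $D_I$ for the sum of the eigenspaces with eigenvalue in $I$. Let $U_a$ be the open set where $a$ is not an eigenvalue.

For $0<a<a'$, the spaces $D_{(a,a')}$ are vector bundles on $U_a\cap U_{a'}$, and they add on triple overlaps. They thus define a $ko$-cocycle $t(D)$ of degree 1. An *orientation* of $D$ is a trivialization of $t(D)$ in $\mathscr W$. Equivalently, it consists of twists $\tau_a$ on $U_a$ with coherent isomorphisms $\tau_{a'}\cong\tau_a+[D_{(a,a')}]$.

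Given an orientation, define
$$F(D)=\bigl(D_{(-b,0]},\ \ \tau_a-[D_{(-b,a)}]\bigr)\quad\text{on }U_a\cap U_{-b},\qquad a,b>0.$$
Changing $a$ has no effect, and changing $b$ is a move. So $F(D)$ is a coefficient system, of degree $\dim\tau_a-\dim D_{(0,a)}$. Three properties are immediate.

1. Direct sums of operators give sums of the cocycles $t$ and tensor products of the systems $F$.
2. A summand with no spectrum in some interval $(0,\varepsilon)$ contributes nothing, since we may take $a<\varepsilon$. We call such a summand *gapped*.
3. A homotopy of operators gives an isomorphism of the cocycles $t$. It gives a morphism of systems if the eigenvalues are nondecreasing, and an equivalence if the kernel has constant dimension.

## 3. The operator

### 3.1 Pairs and triples of Lagrangians

Let $M$ be a finite-dimensional Euclidean space with an orthogonal complex structure $J$. A subspace $L$ is Lagrangian if $JL=L^\perp$. For two Lagrangians put
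$$D(L,L')=J\frac{d}{dt}\quad\text{on paths }x:[0,1]\to M,\quad x(0)\in L,\quad x(1)\in L'.$$
This operator is self-adjoint, has kernel $L\cap L'$, and is additive under orthogonal sums. If $L=L'$, its spectrum is $\pi\mathbb Z$, so it is gapped.

Given three Lagrangians $L,L',L''$, let $P$ be the orthogonal projection onto $L'^\perp$. Consider paths on $[0,2]$ with $x(0)\in L$ and $x(2)\in L''$, allowed to jump from $x_-$ to $x_+$ at $t=1$. For $s\in[0,1]$, let $D^s$ be $J\,d/dt$ with the junction condition
$$Px_+=Px_-,\qquad (1-s)(x_+-x_-)=s\,JPx_-.\tag{1}$$
This is an analytic family of self-adjoint operators. Formally it adds the potential $\frac{s}{1-s}\,\delta(t-1)P$.

At $s=0$ the path is continuous. At $s=1$ the condition says that $x_\pm\in L'$. Hence, up to rescaling $t$,
$$D^0=D(L,L''),\qquad D^1=D(L,L')\oplus D(L',L'').$$

**Lemma 2.** *The eigenvalues of $D^s$ are nondecreasing in $s$. The resulting isomorphisms of the cocycles $t$ are associative and unital. So are the morphisms*
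$$\mu:F(D(L,L'))\otimes F(D(L',L''))\longrightarrow F(D(L,L'')),$$
*for orientations that extend over the families in the proof and are trivial where all the Lagrangians coincide.*

*Proof.* For $s<1$ put $c=s/(1-s)$, so that (1) reads $x_+=(1+cJP)x_-$. Let $x,y$ be eigenfunctions for parameters $c,c'$, with eigenvalues $\lambda,\lambda'$. Integration by parts and $PJP=0$ give
$$(\lambda-\lambda')\langle x,y\rangle_{L^2}=\langle Jx_-,y_-\rangle-\langle Jx_+,y_+\rangle=(c-c')\langle Px_-,Py_-\rangle .$$
By Rellich's theorem the eigenvalues and eigenfunctions form analytic branches. Along each branch, $d\lambda/dc=|Px_-|^2/\|x\|^2\ge0$.

For four Lagrangians, put independent junctions at $t=1$ and $t=2$ in $[0,3]$. The eigenvalues are nondecreasing in each of the two parameters. The two ways around the parameter square are the two composites, apart from the lengths of the intervals. Varying these lengths does not change the kernel, since zero modes are piecewise constant. This proves associativity.

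Suppose $L'=L''$; the case $L=L'$ is symmetric. For $s<1$ a zero mode has $Px_\pm=0$ and so is constant. The kernel is therefore $L\cap L'$ for all $s<1$, and the new zero modes at $s=1$ arrive from below. No eigenvalue enters or leaves $(0,\infty)$, so $\mu$ is an equivalence $u$.

If all three Lagrangians coincide, the whole family is therefore gapped. Associativity for $(L,L',L',L')$ now gives $u^2\simeq u$, whence $u\simeq\mathrm{id}$. The same argument applies to $t$. ∎

### 3.2 Loops

Let $j$ be the quaternionic structure of $E$ and $\omega$ its complex symplectic form. Give $E[z,z^{-1}]$ the real $L^2$ inner product of the unit circle. Let $\mathbb T$ act on it as on spinors $\varphi\,(dz)^{1/2}$. Put
$$J(ez^n)=(je)\,z^{-1-n},\qquad L_\gamma=\gamma E[z]\quad(\gamma\in LG).$$
On the unit circle $J\varphi=z^{-1}j\varphi$, so $J$ commutes with $LG\rtimes\mathbb T$. Each $L_\gamma$ is Lagrangian.

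For $\gamma$ in a compact set, the $L_\gamma$ agree outside the finite-dimensional summand $M=\bigoplus_{-d\le n<d}z^nE$, for some $d$. Enlarging $M$ only adds gapped summands. So §3.1 applies to these Lagrangians, equivariantly for $LG\rtimes\mathbb T$. Our system will be
$$F_E=F\bigl(D(L_1,L_\gamma)\bigr),\qquad\gamma\in\mathrm{Gr},$$
with the orientation of §4.

### 3.3 The $E_2$ structure

We use the Beilinson–Drinfeld model of the $E_2$ structure of $\Omega G$; compare [HY]. A *modification* is a holomorphic $G_{\mathbb C}$-bundle on $\mathbb C$ with a meromorphic trivialization. Fix a faithful representation of $G$ containing $E$. For a monic polynomial $f$ with roots in the closed unit disc, let $\mathrm{Gr}_f$ be the projective variety of modifications whose zeros and poles in that representation are bounded by $f$. Thus $\mathrm{Gr}=\bigcup_d\mathrm{Gr}_{z^d}$.

The space $M_f=f^{-1}E[z]/fE[z]$ is symplectic for $\operatorname{Re}\sum\operatorname{Res}\,\omega(\varphi,\psi)\,dz$. The holomorphic sections of the trivial bundle and of $m\in\mathrm{Gr}_f$ give two Lagrangians in it. A compatible complex structure $J$ on $M_f$ then gives an operator $D$. These $J$ form an open ball, and $\ker D$ does not depend on $J$.

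Suppose $f$ divides $f'$, and put $I=fE[z]/f'E[z]$. A compatible $J'$ splits $M_{f'}$ orthogonally as $M_f\oplus(I\oplus J'I)$. It thus induces a $J$ on $M_f$. Both Lagrangians meet the second summand in $I$, so that summand is gapped. The same argument applies to any two lattices. Up to gapped summands and a contractible choice of $J$, their operator depends only on their germs at the points where they differ.

Order the triples $(f,m,J)$ by divisibility of $f$, with the same $m$ and the induced $J$. Let $X$ be the classifying space of this topological poset. The little discs operad acts $G$-equivariantly on $X$ by *juxtaposition*: move each triple into its disc, multiply the $f$, glue the $m$, and take the direct sum of the $J$. **The operators add strictly under juxtaposition.**

The triples with $f=z^d$ and the $J$ of §3.2 form the homotopy colimit of the $\mathrm{Gr}_{z^d}$, which we identify with $\mathrm{Gr}$.

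**Lemma 3.** *The inclusion $\mathrm{Gr}\subset X$ is a $G$-homotopy equivalence. For every orientation, it induces an isomorphism on homology with coefficients in $F(D)$.*

*Proof.* It suffices to treat each space of simplices. So fix the degrees of $f_0\mid\dots\mid f_p$. Let $Z$ be the compact space of $(f_0,\dots,f_p,m)$ with $m\in\mathrm{Gr}_{f_0}$, and let $Z_0$ be the locus where all roots are zero.

The bundle of $J$'s has an invariant section extending the standard one over $Z_0$. It contracts onto this section without changing kernels. Dilations identify $Z\setminus Z_0$ with a product $Y\times(0,1]$, the last coordinate being the largest modulus of a root. They preserve the dimension of the kernel, so Lemma 1 gives the statement on homology. They also push $Z$ into a regular neighbourhood of $Z_0$, which gives the homotopy equivalence. ∎

A modification is in particular a bundle on the plane trivialized near infinity. So $X$ is the usual $E_2$-space $\Omega^2BG\simeq\Omega G$. A system is *$E_2$-multiplicative* if it extends to $X$ and its pullbacks along the maps $E_2(n)\times X^n\to X$ are coherently identified with $F^{\boxtimes n}$.

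### 3.4 From convolution to juxtaposition

Let $\gamma$ be a based loop, $m\in\mathrm{Gr}$, and $m_x$ the translate of $m$ to $x\in[0,1]$. Consider the triple of modifications $(1,\gamma,\gamma m_x)$. At $x=1$, its last term is the juxtaposition of $\gamma$ at $0$ and $\gamma(z)m_1$ at $1$. Continue the path by replacing $\gamma(z)m_1$ with $\gamma(1+v(z-1))m_1$, where $v$ runs from $1$ to $0$.

Along the whole path, the first step of the triple is $\gamma$, and the second is locally isomorphic to $m$. Choose $J$ along the path, standard at the start and a direct sum at the end, and form $D^s$.

At the end, $D^s$ is the sum of two families, one at $0$ and one at $1$, each having a trivial step. By unitality, $\mu$ is there the juxtaposition isomorphism. We have thus deformed $\mu$ on the triples $(1,\gamma,\gamma m)$ into juxtaposition, $G$-equivariantly.

## 4. Orientation

The space $B\mathrm{Sp}(n)$ is obtained from $S^4$ by attaching cells of dimension at least 8. Hence its reduced $\mathscr W$-cohomology in degree 3 is $\pi_1\mathscr W=\mathbb Z/2$. Teleman's obstruction [T, §4] is the pullback to $BG$ of the nonzero element, whose leading term is $w_4$. A *cancellation* is a trivialization of this pullback.

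**Proposition 4.** *A cancellation orients $D$ on $\mathrm{Gr}$, equivariantly for $G\times\mathbb T$, and on $X$, equivariantly for $G$. These orientations agree, are $E_2$-multiplicative, and are trivial on trivial modifications. They extend over the families of Lemma 2 and §3.4. For compatible cancellations they are additive in $E$.*

*Proof.* **Transgression.** Let $\alpha$ be a cocycle of degree 3 on $BG$, with values in $\mathbf w$ or $\mathscr W$. Each of our families of pairs of lattices over $Y$ comes from two bundles $\mathcal P,\mathcal P'$ on $Y\times\mathbb C$, identified away from the roots of a polynomial. So $\alpha(\mathcal P')-\alpha(\mathcal P)$ has compact support along $\mathbb C$.

Integrating over $\mathbb C$ gives a cocycle $\int\alpha$ of degree 1 on $Y$. This works $\mathbb T$-equivariantly, because $\mathbb C$ is a spin representation of $\mathbb T$ and our spectra are $ko$-modules.

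The cocycle $\int\alpha$ is linear in $\alpha$ and depends only on the germs at the roots. It is coherently additive under both juxtaposition and composition of modifications. A trivialization of $\alpha$ therefore trivializes $\int\alpha$ compatibly with all these operations. It remains to identify $t(D)$ with some $\int\alpha$. Everything is pulled back along $G\to\mathrm{Sp}(E)$, so for this step we take $G=\mathrm{Sp}(E)$ with $E\ne0$, and work in $\mathbf w$.

**Rigidity.** Let $\Gamma$ be connected, and let $(Y,Y_0)$ be a pair with no homology in degrees $\le1$. The Atiyah–Hirzebruch spectral sequence gives:

> $(*)$ The isomorphisms between two relative $\mathbf w$-cocycles of degree 1 form a homotopy discrete space. It is empty or a torsor under $H^2(Y,Y_0;\mathbb Z/2)$. If $H^3(Y,Y_0;\mathbb Z/2)=0$, the only obstruction to an isomorphism lies in $H^2(Y,Y_0;\mathbb Z/2)$.

We always take $Y_0$ to be the locus where all modifications are trivial. There the operators are gapped, so $t(D)$ and $\int\alpha$ are canonically zero.

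**The identification.** The space $\mathrm{Gr}$ has only even cells, and its 2-skeleton is a sphere $S$. The adjoint of $S\subset\Omega^2BG$ is the bottom cell $S^4\to BG$. Since $\Sigma^3\mathbf w$ has no homotopy above degree 5, the map $\alpha\mapsto(\int\alpha)|_S$ is an equivalence between the spaces of pointed cocycles.

So there is an essentially unique $\alpha$ with an isomorphism $\theta:t(D)\cong\int\alpha$ over $S$. By $(*)$ and Lemma 3, $\theta$ extends uniquely to $\mathrm{Gr}$, equivariantly for $G\times\mathbb T$, and to $X$, equivariantly for $G$.

**Compatibilities.** Compatibility of $\theta$ with juxtaposition is an equality of two isomorphisms over $E_2(n)\times X^n$. Compatibility with $D^s$ is such an equality over $LG\times_G\mathrm{Gr}$. In each case $H^2$ is detected on the copies of $S$ where all modifications but one are trivial. There the equality holds by unitality, of the operad action or of Lemma 2 respectively. By $(*)$ it holds everywhere.

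The remaining compatibilities are the higher operad coherences, the associativity square, and the deformation of §3.4. Each asks to fill a sphere of positive dimension in a space of isomorphisms. By $(*)$, each has an essentially unique solution.

The same argument for $\mathrm{Sp}(E)\times\mathrm{Sp}(E')$, with $S\vee S'$ in place of $S$, gives a unique isomorphism $\alpha_{E\oplus E'}\cong\alpha_E+\alpha_{E'}$ compatible with $\theta$. Cancellations are *compatible* if they add under this isomorphism.

**Conclusion.** The image of $\alpha$ in $\mathscr W$ is either zero or the nonzero element of $\mathbb Z/2$. In either case our hypothesis trivializes its pullback to the original group. ∎

## 5. Proof of the theorem

### 5.1 Constructibility, (0), (i) and (v)

Multiplication by $i$ preserves each $L_\gamma$ and anticommutes with the $J$ of §3.2. It therefore exchanges the eigenvalues $\pm\lambda$ of $D$. Put $V=D_{(-a,a)}$ and $\Lambda=D_{(-a,0]}$. Then $\Lambda+i\Lambda=V$ and $\Lambda\cap i\Lambda=\ker D$. This gives an exact sequence of complex linear spaces
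$$0\to L_1\cap L_\gamma\to\mathbb C\otimes_{\mathbb R}\Lambda\to\overline V\to0,$$
which proves (0).

The codimension of $L_1\cap L_\gamma$ in $L_1$ is constant on each Bruhat stratum. So $F_E$ is a twist there; that is, it is constructible.

The operators add under juxtaposition, and so do their orientations. Hence $F_E$ is $E_2$-multiplicative, and its chains on $X$ form an $E_2$-algebra in $G$-equivariant $R$-modules. With Lemma 3, this proves (i).

For $E\oplus E'$, restrict to those $J$ that are direct sums; Lemma 3 is unaffected. All the families of §3 are then direct sums, and their orientations add. This proves (v).

### 5.2 Evenness and (ii)

**Lemma 5.** *The degree of $F_E$ is everywhere even.*

*Proof.* Every stratum contains a cocharacter $z^\lambda$. Let $n$ be the degree there. Juxtapose two copies of $z^\lambda$ at $\pm x$, where $|x|=\frac12$, and rotate $x$ through a half turn. This is a loop in $X$. By multiplicativity, the monodromy of $F_E$ along it exchanges two tensor factors of degree $n$, so it equals $(-1)^n$.

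The loop bounds the disc of modifications $(z^2-w)^\lambda$, $|w|\le\frac14$, over which we can extend $J$. On this disc the kernel has constant dimension, so $F_E$ is a twist. The monodromy is therefore trivial, and $n$ is even. ∎

Incidentally, this shows that $\alpha\neq0$ in §4. Otherwise the lemma would apply to $G=\mathrm{Sp}(E)$, where by (0) the degrees on the two smallest strata differ by 1.

The stratum of $z^\lambda$ is a $G\times\mathbb T$-equivariant complex vector bundle over $G/G_\lambda$ [PS, Ch. 8]. Here the centralizer $G_\lambda$ is connected and of maximal rank, and $\mathbb T$ acts trivially on $G/G_\lambda$. By Lemma 5, the stratum contributes an even shift of the following group.

- For homology it is $H^{-*}(BG_\lambda;k)$. In the good case this is even and free over $B$, by the Serre spectral sequence, since $G/G_\lambda$ has only even cells.
- For K-theory it is a twisted representation group of $G_\lambda$, placed in even degrees. If $\pi_1G$ is torsion-free, so is $\pi_1G_\lambda$. The twist then vanishes, as $H^3(BG_\lambda;\mathbb Z)=\operatorname{Ext}(\pi_1G_\lambda,\mathbb Z)=0$. The representation ring of $G_\lambda$ is then free over that of $G$, by the Pittie–Steinberg theorem [St].

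In these cases the long exact sequences of the stratification are short exact. This proves (ii). It also shows that $A_E$ and $A_E^\hbar$ are even in the good case, and in K-theory for every $G$.

### 5.3 The deformation: (iii)

Put $\Gamma=G\times\mathbb T$. The space $LG\times_G\mathrm{Gr}$ is the bundle with fibre $\mathrm{Gr}$ associated with the principal $\Gamma$-bundle $LG\rtimes\mathbb T\to\mathrm{Gr}$. A point $(\gamma,\delta)$ of it gives the triple $(L_1,L_\gamma,L_{\gamma\delta})$.

A class $b\in A_E^\hbar$ is a $\Gamma$-map from a sphere to the chains of the fibre. It therefore gives a section of the associated bundle of spectra. Multiplying $a\in A^\hbar_E$ by this section gives the usual twisted product $a\,\widetilde\boxtimes\,b$. Its coefficients are $F(D(L_1,L_\gamma))\otimes F(D(L_\gamma,L_{\gamma\delta}))$.

Define $a*b$ by applying $\mu$ and pushing forward along $(\gamma,\delta)\mapsto\gamma\delta$. By Lemma 2, this makes $A^\hbar_E$ an associative unital algebra over $R^{\mathbb T}_*(\mathrm{pt})$.

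If we forget $\mathbb T$, based loops trivialize the principal bundle, and $\widetilde\boxtimes$ becomes the external product. By §3.4 and Lemma 3, $*$ then becomes the commutative product of (i).

Let $\hbar$ be the Euler class of the standard character of $\mathbb T$; it has degree $-2$. When $A_E$ and $A_E^\hbar$ are even, the Gysin sequence becomes
$$0\to A^\hbar_E\xrightarrow{\ \hbar\ }A^\hbar_E\to A_E\to0.\tag{2}$$
Given (2), the graded commutator divided by $\hbar$ induces a Poisson bracket of degree 2 on $A_E$.

It remains to obtain (2) for homology in general, after passing to the $N$-fold cover of $\mathbb T$, where $N=|W|$. We may take $k=\mathbb Z$, and it suffices to show that every class lifts.

Let $(C,d)$ be a complex of free abelian groups computing the $G$-equivariant homology of a compact union of strata. The circle action gives an operator $\beta$ such that $(C[\hbar],d+\hbar\beta)$ computes $G\times\mathbb T$-equivariant homology. Passing to the cover replaces $\beta$ by $N\beta$.

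For a maximal torus $T$, the $T$-equivariant homology is even and free abelian, as in §5.2, so all its classes lift. Restrict to $T$, lift, and transfer back to $G$. This gives a chain map
$$\sum_{n\ge0}\hbar^n\varphi_n:(C,d)\to(C[\hbar],d+\hbar\beta),$$
with $\varphi_0$ homotopic to multiplication by $\chi(G/T)=N$. After a homotopy we may assume $\varphi_0=N$. Then
$$1+\sum_{n\ge1}N^{n-1}\hbar^n\varphi_n:(C,d)\to(C[\hbar],d+N\hbar\beta)$$
is a chain map lifting the identity. This proves (2), and hence (iii).

### 5.4 The Toda action: (iv)

By (v), the diagonal induces
$$\Delta:A_{E\oplus E'}\to R^G_*(\mathrm{Gr}\times\mathrm{Gr};F_E\boxtimes F_{E'}).$$
This is a ring homomorphism, because the diagonal of $X$ is an $E_2$-map.

In the good case the target is $A_E\otimes_BA_{E'}$. This follows from (ii) and the Künneth theorem, which holds in equivariant K-theory when $\pi_1G$ is torsion-free [Mc]. The maps $\Delta$ are coassociative and counital. With the trivial cancellation, $F_0$ is constant, and $\Delta$ is the coproduct that defines the Toda group scheme. So $\Delta:A_E\to A_0\otimes_BA_E$ is an action.

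Now include $\mathbb T$. The external product
$$\rho:A_E^\hbar\otimes A^\hbar_{E'}\to R^{G\times\mathbb T}_*(\mathrm{Gr}\times\mathrm{Gr};F_E\boxtimes F_{E'})$$
is surjective, where the tensor product is over $R_*^{\mathbb T}(\mathrm{pt})$. It is a map of right modules over its source, which acts by convolution in each factor.

Over the diagonal, the principal bundles used for the two factors coincide. Hence $\Delta(a)\cdot v$ depends only on $\rho(v)$. By (v), it equals $\Delta(a*b)$ when $\rho(v)=\Delta(b)$. Therefore
$$\rho(u)=\Delta(a),\quad\rho(v)=\Delta(b)\quad\Longrightarrow\quad\rho(u*v)=\Delta(a*b).$$
This is the compatibility with the deformations.

Since $\rho$ is surjective, solutions of the two equations on the left modulo $\hbar$ lift to exact solutions. Taking commutators then gives $\rho\{u,v\}=\Delta\{a,b\}$. In other words, the graph of
$$\operatorname{Spec}A_E\times_{\operatorname{Spec}B}\operatorname{Spec}A_{E'}\to\operatorname{Spec}A_{E\oplus E'}$$
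is coisotropic. In particular, the Toda action is Poisson. This completes the proof of the theorem. ∎

### 5.5 Torsion in $\pi_1G$

Write $G=\tilde G/\pi$, with $\pi$ the torsion subgroup of $\pi_1G$ and $\pi_1\tilde G$ torsion-free. Use $\tilde G$ as the group of equivariance. Replace $LG=\Omega G\rtimes G$ by its cover $\Omega G\rtimes\tilde G$, and $\mathbb T$ by a finite cover whose action lifts to it.

Sections 5.1–5.4 then apply verbatim to $K_*^{\tilde G}(\mathrm{Gr};F_E)$, as in the good case. Since $\pi$ is central and acts trivially on $\mathrm{Gr}$, all the structure is graded by the characters of $\pi$. This is the orbifold form of the theorem in [T].

## 6. Example

The familiar abelian relations can be read off from (1). Let $G$ be a torus, and let $x_\lambda$ generate the homology at $z^\lambda$. The triple $(L_1,L_{z^\lambda},L_{z^{\lambda+\lambda'}})$ splits into summands $\ell\oplus J\ell$, where $\ell=\mathbb C\,z^ne_\nu$, $n\ge0$, and $e_\nu\in E$ has weight $\nu$. In each summand, each Lagrangian is $\ell$ or $J\ell$.

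By unitality, only the pattern $(\ell,J\ell,\ell)$ contributes. There $\ker D^s$ is $\ell$ for $s=0$ and zero for $s>0$, so $\mu$ multiplies by the Euler class $e(\nu)$. Counting these summands gives, up to a unit,
$$x_\lambda x_{\lambda'}=\prod_{\nu(\lambda)>0>\nu(\lambda')}e(\nu)^{\min(\nu(\lambda),\,-\nu(\lambda'))}\ x_{\lambda+\lambda'},$$
where the product is over the weights of $E$. These are the relations of [BFN, §4].

## References

- [AS] M. Atiyah, G. Segal, *Twisted K-theory*, Ukr. Math. Bull. 1 (2004).
- [BDFRT] A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin, R. Travkin, *Coulomb branches of noncotangent type*, arXiv:2201.09475.
- [BFM] R. Bezrukavnikov, M. Finkelberg, I. Mirković, *Equivariant homology and K-theory of affine Grassmannians and Toda lattices*, Compos. Math. 141 (2005).
- [BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II*, arXiv:1601.03586.
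- [CJS] R. Cohen, J. Jones, G. Segal, *Floer's infinite dimensional Morse theory and homotopy theory*, The Floer Memorial Volume, 1995.
- [D] C. Douglas, *Twisted parametrized stable homotopy theory*, arXiv:math/0508070.
- [FHT] D. Freed, M. Hopkins, C. Teleman, *Loop groups and twisted K-theory I*, arXiv:0711.1906.
- [HY] J. Hahn, A. Yuan, *Multiplicative structure in the stable splitting of $\Omega SL_n(\mathbb C)$*, arXiv:1710.05366.
- [J] M. Joachim, *Higher coherences for equivariant K-theory*, in Structured Ring Spectra, LMS Lecture Notes 315, 2004.
- [Mc] J. McLeod, *The Künneth formula in equivariant K-theory*, Lecture Notes in Math. 741, 1979.
- [MS] J. P. May, J. Sigurdsson, *Parametrized Homotopy Theory*, AMS, 2006.
- [PS] A. Pressley, G. Segal, *Loop Groups*, Oxford, 1986.
- [SSX] Y. Shen, C. Su, R. Xiong, *Quantized Coulomb branches of separated cotangent type and orthosymplectic quivers*, arXiv:2608.16091.
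- [St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975).
- [T] C. Teleman, *Coulomb branches for quaternionic representations*, arXiv preprint, September 2022, revised version.
- [We] B. Webster, *On the geometry of Coulomb branches*, arXiv:2607.15177.
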